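# Localization or equidistribution on expanding quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-energy eigenfunctions of quantum graphs with incommensurate bond lengths. For expanders whose scattering amplitudes are bounded away from zero, such as Neumann and Fourier graphs of bounded degree, we prove that all but a small fraction of the eigenfunctions are either concentrated on boundedly many bonds or equidistributed. Nothing is assumed about short cycles, local limits or Green functions. It follows that a sequence of such graphs is asymptotically quantum ergodic if and only if its mean inverse participation ratio tends to zero. For this class, this replaces the heuristic spectral-gap criterion of Gnutzmann, Keating and Piotet by a rigorous necessary and sufficient one. An example shows that when amplitudes may vanish, the gap criterion fails even in the absence of localization.

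---

Since the work of Kottos and Smilansky [1], quantum graphs have been a testing ground for the conjectures of quantum chaos (see [2] for a review). A basic question is whether the eigenfunctions of a large graph spread evenly over it. They do not on Neumann stars [3], and they do on graphs built from certain interval maps [4]. Gnutzmann, Keating and Piotet [5] proposed a general answer. From a saddle-point approximation to a supersymmetric integral, they predicted quantum ergodicity whenever the number of bonds times the classical spectral gap diverges. The error in this approximation is not controlled. In particular it does not see Anderson localization, which occurs in closely related random scattering walks [6].

The theorems on expanding graphs obtained since then give sufficient conditions. Brammall and Winn [7] treat regular expanders with few short cycles and no back-scattering. Anantharaman, Ingremeau, Sabri and Winn [8], building on work for discrete graphs [9], allow back-scattering in a bounded energy window. They require convergence to a tree with absolutely continuous spectrum and moment bounds on its Green function. For discrete Schreier graphs, Bordenave, Letrouit and Sabri [10] dispense with trees, but still assume an absolutely continuous limit with resolvent bounds. Here we return to the high-energy setting of [5] and prove a statement about individual finite graphs that needs no spectral hypothesis. Under a mild condition on the vertices, localization on boundedly many bonds is the only obstruction to equidistribution on an expander.

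Consider a finite simple graph with $B$ bonds, and let $\alpha=(b,\pm)$ run over its $N=2B$ directed bonds. The vertex conditions are given by an energy-independent unitary matrix $S$, whose entry $S_{\alpha\alpha'}$ vanishes unless $\alpha$ starts where $\alpha'$ ends. With $L$ the diagonal matrix of lengths, the quantum map is $U(k)=e^{ikL}S$. The spectrum consists of the $k_n>0$ for which $U(k_n)\mathbf a_n=\mathbf a_n$ has a unit solution. The corresponding eigenfunction gives the bond $b$ the probability

$$w_{n,b}=\frac{L_b\,(|a_{n,(b,+)}|^2+|a_{n,(b,-)}|^2)}{\langle \mathbf a_n|L|\mathbf a_n\rangle}+O(k_n^{-1}).$$

We fix $c,h>0$ and $\ell>1$, and call the graph *admissible* if the following hold.

- **(A1)** The lengths are rationally independent and lie in $[1,\ell]$.
- **(A2)** All degrees are at least two, and $|S_{\alpha\alpha'}|\ge c$ whenever $\alpha$ starts where $\alpha'$ ends, back-scattering included.
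- **(A3)** Every set $\mathcal A$ of at most half the vertices is joined to its complement by at least $h|\mathcal A|$ bonds.

Condition (A2) bounds the degrees by $c^{-2}$. At bounded degree it holds for discrete Fourier transform vertices and for Neumann vertices of degree at least three, with or without magnetic fields.

The classical map is $M_{\alpha\alpha'}=|S_{\alpha\alpha'}|^2$. Given (A2), Cheeger's inequality makes (A3) equivalent to a uniform spectral gap for $(M+M^T)/2$. The gap $\Delta_g$ of [5], which is the distance from $1$ to the other eigenvalues of $M$, is then also bounded below.

An observable assigns a real number $V_b$ to each bond, and $\langle V\rangle_n=\sum_bV_bw_{n,b}$. We write a bar for the limiting average over the spectrum. The local Weyl law gives $A_V=\overline{\langle V\rangle_n}=\operatorname{tr}LV/\operatorname{tr}L$. The quantum variance and the mean inverse participation ratio are

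$$F_V=\overline{(\langle V\rangle_n-A_V)^2},\qquad \mathcal I=\overline{\textstyle\sum_b w_{n,b}^2}. \tag{1}$$

A sequence of graphs with $B\to\infty$ is *asymptotically quantum ergodic* if $F_V\to0$ for all uniformly bounded observables. Our aim is to prove the following.

**Theorem.** *For every $\varepsilon\in(0,1/2]$ there is an integer $J=J(\varepsilon,c,h,\ell)$ with the following property. For every admissible graph and every observable with $|V_b|\le1$, all $n$ outside a set of upper density at most $\varepsilon$ satisfy at least one of these conditions:*

- *(L) Some set of at most $J$ bonds has total probability $\sum w_{n,b}\ge1-\varepsilon$.*
- *(E) $|\langle V\rangle_n-A_V|\le\varepsilon$.*

The proof adds a weak absorption and studies the waves emitted from one vertex. If they grow large as the absorption decreases, there is a scale at which emitted and incoming waves give almost the same expectation of the observable. Analyticity in the phases at the vertex then forces all waves emitted there to share one expectation value, and expansion makes this value constant over the graph. If the waves do not grow, the eigenfunctions are localized. The use of local modifications is inspired by the work of Lyons and Schramm on percolation clusters [11] and of Jakšić and Last on Anderson Hamiltonians [12]. The algebraic step is related to irreducibility results for secular polynomials [13].

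We first pass to random phases. Put $U=D_\theta S$, where $D_\theta$ multiplies both directions of $b$ by $d_b=e^{i\theta_b}$ and the $\theta_b$ are independent and uniform. Write $U\psi_n=e^{-i\phi_n}\psi_n$ with $\|\psi_n\|=1$.

The spectrum of $U$ is almost surely simple. Indeed, $p(d)=\det(1-D_\theta S)$ has degree at most two in each $d_b$. By (A2), its restriction to the $d_b$ axis is $1-rr'd_b^2$, where $r,r'\ne0$ are the two back-scattering amplitudes. A repeated factor involving $d_b$ would make this restriction a constant times a square. Thus $p$ is square-free. Since $p(0)=1$, the polynomial $p(td)$ is also square-free, and its discriminant in $t$ does not vanish identically.

For a continuous phase-invariant function $\beta$ of a unit vector, we have the standard relation [14]

$$\overline{\beta(\mathbf a_n)}=\frac1{\operatorname{tr}L}\,\mathbb E\sum_{n=1}^N\langle\psi_n|L|\psi_n\rangle\,\beta(\psi_n). \tag{2}$$

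It follows by counting the passages of the eigenvalues of $U(k)$ through $1$. Their speeds are $\langle\psi|L|\psi\rangle$, the point $kL$ equidistributes on the torus, and the torus measure is invariant under a common shift of the phases. One first inserts a cutoff near the null set of multiple spectra; Weyl's law, which is the case $\beta=1$, allows it to be removed.

Let $f=L(V-A_V)/(2\ell)$. This matrix is real and diagonal, with $\|f\|\le1$ and $\operatorname{tr}f=0$. Let $\tau_J(\psi)$ be the squared norm of $\psi$ outside its $J$ largest coordinates, and take

$$\beta(\psi)=\min\{\langle\psi|f|\psi\rangle^2,\ \tau_J(\psi)\}.$$

At high energy, failure of both (L) and (E) implies $\beta(\mathbf a_n)\ge(\varepsilon/4\ell)^2$. By (2), it therefore suffices to show that

$$\mathbb E\,\frac1N\sum_n\beta(\psi_n)\longrightarrow0 \tag{3}$$

along every sequence of admissible graphs and observables with $J\to\infty$. We may assume $N>J$, since otherwise $\beta=0$.

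Fix such a sequence, and choose integers $K\to\infty$ so slowly that $K^{100^K}\le J$. Constants $C$ depend only on $c,h,\ell$. We write $O_P(1)$ for tight sequences of random variables and $o_P(1)$ for sequences tending to zero in probability. The notation $x\asymp y$ means that $x/y$ and $y/x$ are tight, and "with high probability" means with probability tending to one. The Hilbert–Schmidt norm is $\|\cdot\|_2$, and differences of angles are measured on the circle.

Let $\lambda$ be an independent uniform angle. For $z=(1-\eta)e^{i\lambda}$ define

$$G=(1-zU)^{-1},\qquad P_f=(1-|z|^2)G^*fG,\qquad P=(1-|z|^2)G^*G=G+G^*-1 .$$

The eigenvalues of $P$ are the Poisson kernels $p_n(z)=(1-|z|^2)/|1-ze^{-i\phi_n}|^2$. We use the points $z_k=(1-2^{-k})e^{i\lambda}$ for $1\le k\le k_*$, where $K\le N2^{-k_*}<2K$.

Three elementary facts will be needed. First, $T=N^{-1}\operatorname{tr}P$ satisfies

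$$\mathbb E\max_k|T(z_k)-1|^2\le C/K. \tag{4}$$

We argue as in [15]. By analyticity in $d_b$, the $\theta_b$-average of $P_{\alpha\alpha}$ is one when $\alpha$ lies on $b$. Changing $\theta_b$ changes $P$ by a matrix of rank at most four and norm at most $C/\eta$, so it changes $T$ by at most $C/(N\eta)$. Hence $\mathbb ET=1$ and $\mathbb ET^2=N^{-1}\sum_\alpha\mathbb E[P_{\alpha\alpha}T]\le1+C/(N\eta)$. Summing over $k$ gives (4).

Second, for weights $u_n\ge0$ independent of $\lambda$, the Hardy–Littlewood maximal inequality [16] gives

$$\mathbb P_\lambda\Big\{\sup_\eta\sum_np_n(z)u_n>x\Big\}\le\frac Cx\sum_nu_n. \tag{5}$$

Comparing the kernels of widths $\eta$ and $K\eta/8$, we obtain

$$\sup_{\eta\le1/2}\ \frac1N\sum_{|\phi_n-\lambda|\ge K\eta/2}p_n(z)=o_P(1). \tag{6}$$

Third, the resolvent identity gives, for every vector $x$,

$$\|G(z')x\|\le\Big(1+\frac{|z-z'|}{1-|z'|}\Big)\|G(z)x\|. \tag{7}$$

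This remains true with any contraction in place of $U$.

We now isolate the phases at one vertex. Choose $v$ independently, with probability proportional to its degree $d$. Let $\Lambda$ be the $2d$ directed bonds at $v$, let $\iota:\mathbb C^\Lambda\to\mathbb C^N$ be the inclusion, and let $D$ be the restriction of $D_\theta$ to $\Lambda$. For any matrix $Y$, the $v$-average of $|\Lambda|^{-1}\operatorname{tr}\iota^*Y\iota$ is $N^{-1}\operatorname{tr}Y$.

Set $U_0=(1-\iota\iota^*)U$ and

$$\Phi=(1-zU_0)^{-1}\iota,\qquad s=z\,\iota^*S\Phi,\qquad Q_f=(1-|z|^2)\Phi^*f\Phi .$$

Define $Q_1$ in the same way with $f$ replaced by the identity. Put $\mu=\|\Phi\|^2$ and $\kappa=\|Q_1\|=(1-|z|^2)\mu$. The columns of $\Phi$ are the waves emitted from $\Lambda$, and none of these quantities depends on $D$.

With $A=Ds$ we have $\iota^*\Phi=1$ and $zU\Phi=\Phi-\iota(1-A)$. Taking norms gives $Q_1=1-s^*s$, so $s$ is a strict contraction. With $R=(1-A)^{-1}$ it follows that

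$$G\iota=\Phi R,\qquad \iota^*P_f\iota=R^*Q_fR,\qquad \iota^*P\iota=R^*Q_1R=R+R^*-1. \tag{8}$$

A subscript $\zeta$ will mean that $D$ is replaced by $\zeta D$ with $|\zeta|=1$, and $\mathbb E_\zeta$ is the uniform average over $\zeta$. By (8), $\mathbb E_\zeta\,\iota^*P_\zeta\iota=1$. In particular the local density

$$\rho(\theta,z,v)=|\Lambda|^{-1}\operatorname{tr}\iota^*P\iota$$

has $\zeta$-average one.

Block inversion also gives $\iota^*G=R\,[\,1,\ DY\,]$, where the two blocks correspond to $\Lambda$ and its complement and $Y$ is independent of $D$. Since $f$ is diagonal,

$$(1-|z|^2)\,\iota^*G_\zeta fG_\zeta^*\iota=R_\zeta Q'R_\zeta^*\qquad\text{with $Q'$ independent of $\zeta$.} \tag{9}$$

Call a $2d\times2d$ matrix $s$ *generic* if it has the following two properties. For almost every $D$, the spectrum of $Ds$ is simple. For each nonzero row vector $u$ and almost every $D$, no eigenvector of $Ds$ is annihilated by $u$.

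**Lemma 1.** *For each $\delta>0$ there is a compact set of generic matrices, depending only on $\delta$, $c$ and $d$, which contains $s(re^{i\lambda})$ for all $r\in[1/2,1)$, except with probability at most $\delta$ in $\lambda$.*

*Proof.* The first property fails when a discriminant vanishes identically in $D$. The second fails when, for some $u\neq0$, the determinant with rows $u,uDs,\dots,u(Ds)^{2d-1}$ vanishes identically in $D$. Since $u$ ranges over a projective space, elimination shows that the nongeneric matrices form the zero set of a polynomial map $\mathcal D$.

We claim that $\Sigma_0=\iota^*S\iota$ is generic. It consists of the unitary vertex matrix $\sigma$ at $v$ and the back-scattering amplitudes $r_i\neq0$ at the neighbours of $v$. It is invertible, and the square-free argument above gives the first property.

For the second, let an eigenvector with eigenvalue $\nu$ have incoming components $x_i$ and outgoing components $y_i$. With $t_i=d_i/\nu$, its equations are

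$$y_i=t_i(\sigma x)_i,\qquad x_i=t_i^2r_i(\sigma x)_i .$$

It is enough to show that the $t\in(\mathbb C^*)^d$ admitting a nonzero solution annihilated by $u$ form a set of dimension at most $d-2$. The corresponding $D=\nu t$ then form a set of dimension at most $d-1$.

Suppose that exactly $j\ge1$ components $x_i$ vanish. For these indices $(\sigma x)_i=0$, which by (A2) is a nontrivial condition on the other components. Projectively, $x$ thus ranges over a set of dimension at most $d-j-2$. It determines all but $j$ of the $t_i$ up to sign, which gives the required bound.

If no $x_i$ vanishes, the direction of $x$ determines $t$ up to signs. The bound can then fail only if some branch of

$$\sum_iu_ix_i+\sum_iu_i'\sqrt{x_i(\sigma x)_i/r_i}$$

vanishes on an open set, where $u_i,u_i'$ are the components of $u$. By (A2), no hyperplane $(\sigma x)_j=0$ is a coordinate hyperplane. Continuation around $x_i=0$ therefore changes the sign of the $i$th root only. This gives $u_i'=0$ for all $i$, and then $u=0$. The claim follows.

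By compactness, $\|\mathcal D(\Sigma_0)\|\ge1/C$. The analytic function $\Sigma(z)=s(z)/z$ has norm at most one and equals $\Sigma_0$ at the origin. Thus $\log(C/\|\mathcal D(\Sigma(z))\|)$ is positive, superharmonic and bounded at the origin. The set where it exceeds $x$ has harmonic measure at most $C/x$, seen from the origin.

Hall's lemma [17] states that the radial projection of a closed subset of the disc has length at most an absolute constant times this harmonic measure. Hence $\|\mathcal D(\Sigma)\|$ is bounded below along the whole radius, except with probability $\delta$. Since genericity is unchanged by nonzero scalar factors, the lemma follows. ∎

**Lemma 2.** *Fix a compact set of generic matrices and $\delta>0$. There are $C_1,\delta_1>0$ such that the following hold for every strict contraction $s$ in this set.*

*(a) Outside a set of $D$ of measure $\delta$, we have $\|R\|\le C_1$ and $(R^*Q_1R)_{\alpha\alpha}\ge\kappa/C_1$ for all $\alpha$.*

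*(b) Outside a set of $D$ of measure $\delta$, we have for all $x>0$*

$$\max_\zeta\|R_\zeta\|\le C_1/\kappa,\qquad \mathbb E_\zeta\|R_\zeta\|^2\le C_1/\kappa,\qquad \mathbb P_\zeta\{\|R_\zeta\|>x\}\le C_1/x .$$

*(c) Let $-Q_1\le Q\le Q_1$. Suppose that for each $D$ in a set of measure at least $1/2$ there is a matrix $Z$ with*

$$\mathbb E_\zeta\|QR_\zeta-Q_1R_\zeta Z\|_2^2\le\delta_1\kappa .$$

*Then $\|Q-gQ_1\|\le\delta\kappa$, where $g=\operatorname{tr}Q/\operatorname{tr}Q_1$.*

*Proof.* Take a sequence of counterexamples with $C_1\to\infty$ and $\delta_1\to0$. We may assume that $s\to s_0$, $Q_1/\kappa\to q_1$ and $Q/\kappa\to q$, where $s_0$ is generic, $q_1\ge0$ and $\|q_1\|=1$. For almost every $D$, the matrix $Ds_0$ has simple spectrum, does not have eigenvalue $1$, and has no eigenvector in $\ker q_1$.

For such $D$, write $A=\sum_i\nu_i\Pi_i$ with rank-one spectral projections, so that $R_\zeta=\sum_i\Pi_i/(1-\zeta\nu_i)$. Along the sequence, $R$ and the $\Pi_i$ stay bounded and the $\nu_i$ stay separated. For a unit eigenvector $e_i$,

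$$1-|\nu_i|^2=\langle e_i|Q_1|e_i\rangle$$

lies between a positive multiple of $\kappa$ and $\kappa$. The bounds in (b) therefore hold eventually, with a constant depending only on $D$. This contradicts the failure of (b).

The same reasoning proves (a), provided $q_1(1-Ds_0)^{-1}\delta_\alpha$ is not identically zero in $D$, where $\delta_\alpha$ is a coordinate vector. If it were, the expansion in $\zeta$ would give $q_1\Pi_i\delta_\alpha=0$ for every spectral projection of $Ds_0$. But some $\Pi_i\delta_\alpha$ is a nonzero eigenvector, a contradiction.

For (c), write

$$QR_\zeta-Q_1R_\zeta Z=\sum_i\frac{Y_i}{1-\zeta\nu_i},\qquad Y_i=Q\Pi_i-Q_1\Pi_iZ .$$

Multiply by the bounded polynomial $\prod_{j\ne i}(1-\zeta\nu_j)$. For $t\ge0$, the coefficient of $\zeta^{2d-1+t}$ becomes $\nu_i^tY_i\prod_{j\ne i}(\nu_i-\nu_j)$. Parseval's identity gives

$$\|Y_i\|_2^2\le C(D)(1-|\nu_i|^2)\,\delta_1\kappa\le C(D)\,\delta_1\kappa^2 .$$

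A set of $D$ of positive measure satisfies the hypothesis infinitely often. For these $D$, applying $Y_i$ to $e_i$ and passing to a limit gives $qe=g_0q_1e$, for an eigenvector $e$ of $Ds_0$ and a real number $g_0$.

Only finitely many $g_0$ can occur, because vectors belonging to different values are $q_1$-orthogonal and lie outside $\ker q_1$. Hence one fixed space $\ker(q-g_0q_1)$ contains an eigenvector of $Ds_0$ for a non-null set of $D$. Genericity forces $q=g_0q_1$, which contradicts the failure of (c). ∎

Next we choose the absorption. The mass $m_\alpha(z)=|z|\,\|G(z)\delta_\alpha\|^2$ increases along each radius, because $r/|1-re^{i\omega}|^2$ does. Let $\bar m(z)$ be the median of these masses. For a level $y\ge K$ put

$$\chi(z)=\frac1N\sum_\alpha\frac{m_\alpha(z)}{m_\alpha(z)+y}.$$

Let $\xi$ be independent and uniform on $[1/3,2/3]$. The *selection at level $y$* is the first $z_k$ with $\chi(z_k)\ge\xi$, and we then call it *stopped*. If there is no such point, we select $z_{k_*}$ and call the selection *unstopped*.

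Let $\tilde\theta$ be obtained from $\theta$ by resampling the phases at $v$. A tilde marks a quantity computed with $\tilde\theta$. The selected point $z$ always refers to $\theta$.

We use expansion in the following form. Suppose that random numbers $u_v$ differ by $O_P(1)$ across a uniformly chosen bond. Then $u_v$ differs from the median of $u$ by $O_P(1)$, and the same holds with $o_P(1)$ in both places. Indeed, suppose that at most $\delta B$ bonds have a difference greater than $t$, and put $\mathcal A_j=\{u>\operatorname{med}u+jt\}$. Then (A3) gives

$$h|\mathcal A_j|\le c^{-2}|\mathcal A_{j-1}\setminus\mathcal A_j|+\delta B,\qquad\text{so}\qquad |\mathcal A_j|\le(1+hc^2)^{-j}|\mathcal A_0|+\delta B/h .$$

The lower tail is treated in the same way.

**Lemma 3.** *Let $z$ be selected at level $y$.*

*(i) With high probability, $\theta$ and $\tilde\theta$ give the same selected point and the same status, stopped or unstopped.*

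*(ii) We have $\mu(z),\bar m(z)=O_P(y)$. On the stopped event, $\mu(z)\asymp\bar m(z)\asymp y$.*

*(iii) Let $|X(\theta,z,v)|\le C\rho(\theta,z,v)$ for all values of the arguments, and let $\mathbf 1$ be the indicator of either status for $\theta$. Then*

$$\mathbb E[\mathbf 1\,X(\tilde\theta,z,v)]=\mathbb E[\mathbf 1\,X(\theta,z,v)]+o(1). \tag{10}$$

*Proof.* The identity $\tilde G-G=G\iota(1-D\tilde D^{-1})\iota^*(\tilde G-1)$ gives

$$\|(\tilde G-G)\delta_\alpha\|\le2\|G\iota\|\,\|\iota^*\tilde G\delta_\alpha\|\qquad(\alpha\notin\Lambda).$$

The function $m/(m+y)$ is bounded and Lipschitz in $\log m$, and $\|G\iota\|^2\le C\rho/\eta$. By Cauchy–Schwarz, at each $z_k$,

$$|\tilde\chi-\chi|\le C(2^k\rho\,\tilde\gamma)^{1/2}+\frac CN,\qquad \tilde\gamma=\frac1N\sum_\alpha\frac{\|\iota^*\tilde G\delta_\alpha\|^2}{\|\tilde G\delta_\alpha\|^2}. \tag{11}$$

Since $\tilde\theta$ and $v$ are independent, $\mathbb E\tilde\gamma\le C/N$.

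Put $t_k=(N2^{-k})^{-1/3}$. Except with probability $C\sum_kt_k=o(1)$, the threshold $\xi$ lies farther than $t_k$ from $\chi(z_k)$ for every $k$. By (11) and $\mathbb E\rho=1$, the probability that $|\tilde\chi-\chi|>t_k$ at $z_k$ is at most $Ct_k^{1/2}$. These bounds also sum to $o(1)$, which proves (i).

The resampled matrix $\tilde D$ is independent of $s(z)$. By (i), the symmetry between $\theta$ and $\tilde\theta$, and Lemma 1, we may therefore apply Lemma 2(a) to the original $D$ at the selected point. With (8) this gives

$$\|R\|=O_P(1),\qquad P_{\alpha\alpha}\asymp\kappa,\qquad m_\alpha\asymp\mu\qquad(\alpha\in\Lambda). \tag{12}$$

Adjacent vertices share a bond, so expansion applies to $\log\mu$. Thus $\mu\asymp\bar m\asymp m_\alpha$ for a uniformly chosen $\alpha$.

If $\chi\ge1/3$, at least one sixth of the masses are at least $y/5$. If $\chi<2/3$, at least one fifth are at most $5y$. The latter holds at the point preceding a stopped selection, which exists because $\chi(z_1)\le2/y$, and at an unstopped selection itself. Together with (7), this proves (ii).

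For (iii), let $\mathbb Q$ be the probability measure with density $\tilde\rho=\rho(\tilde\theta,z,v)$. Since $\tilde\rho$ has $\zeta$-average one, events invariant under $\tilde D\mapsto\zeta\tilde D$ have the same probability under $\mathbb P$ and $\mathbb Q$. By (12) and Lemma 2(b), both $\rho/\kappa$ and $\kappa\tilde\rho$ are therefore tight under $\mathbb Q$. Hence $\mathbb Q\{\rho\tilde\rho>K^{1/6}\}\to0$.

For $k'\in\{k-1,k\}$, (7) and (11) give

$$\mathbb E_{\mathbb Q}\Big[\mathbf 1_{\{z=z_k,\ \rho\tilde\rho\le K^{1/6}\}}\,|\tilde\chi-\chi|^2(z_{k'})\Big]\le CK^{1/6}t_k^3 .$$

Apply Chebyshev's inequality with threshold $t_{k'}$ and sum over $k$. The total is $O(K^{-1/6})$. By monotonicity, the values of $\tilde\chi$ at these two points decide whether $\tilde\theta$ gives the same selection. Thus the event $\mathcal E$ that the selections agree satisfies $\mathbb Q(\mathcal E)\to1$.

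Restricted to $\mathcal E$, the two expectations in (10) are equal, by exchanging $\theta$ and $\tilde\theta$. On its complement, $\mathbb E[\tilde\rho\,\mathbf 1_{\mathcal E^c}]\to0$. By (4), also $\mathbb E[\rho\,\mathbf 1_{\mathcal E^c}]=\mathbb ET(z)-\mathbb Q(\mathcal E)\to0$. ∎

We now find a long range of frequencies on which the matrix elements $f_{mn}=\langle\psi_m|f|\psi_n\rangle$ are negligible. Let $W=K^{100^j}$ for some $0\le j<K$. From now on, $z$ and $\hat z$ are the selections at levels $W^{30}$ and $W^{10}$, and $\eta\le\hat\eta$ are their distances from the circle. Let $\mathcal S$ be the event that the selection at level $W^{30}$ is stopped. On $\mathcal S$ the other selection is stopped too.

**Lemma 4.** *There is a nonrandom choice of $j$ such that, on $\mathcal S$,*

$$\frac1N\sum_{\eta/K\le|\phi_m-\phi_n|\le K\hat\eta}p_n(z)|f_{mn}|^2=o_P(1). \tag{13}$$

*Proof.* For $0<\omega\le1/2$ put $\bar m_n(\omega)=\bar m((1-\omega)e^{i\phi_n})$. Let $u_n$ be the sum of $|f_{mn}|^2$ over those $m$ for which

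$$W\le\bar m_n(|\phi_m-\phi_n|)<W^{100}.$$

These ranges are disjoint for different $j$, and $\sum_m|f_{mn}|^2\le1$. We can therefore choose $j$ with $\mathbb E\,N^{-1}\sum_nu_n\le1/K$. By (5), $N^{-1}\sum_np_n(z)u_n=o_P(1)$.

On $\mathcal S$ we have $W^{10}\asymp\bar m(\hat z)\le\hat\eta^{-2}$, so $K\hat\eta\le1/2$ with high probability. For $|\phi_n-\lambda|\le K\eta$ and $\eta/K\le\omega\le K\hat\eta$, (7) gives

$$\bar m(\hat z)/(CK^2)\le\bar m_n(\omega)\le CK^4\,\bar m(z).$$

By Lemma 3(ii), with high probability all these terms of (13) are counted in the $u_n$. The remaining $n$ contribute $o_P(1)$ by (6). ∎

For $0<t\le1$ define $E_t=t\,G((1-t)e^{i\lambda})$. This contraction suppresses eigenphases farther than $t$ from $\lambda$. By the spectral theorem, $\|E_t^*x\|$ increases with $t$ for every $x$.

**Lemma 5.** *On $\mathcal S$, with high probability there are $t\in[\eta,\hat\eta]$ and $a\in[0,1]$, independent of $\tilde D$, such that*

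$$\sup_{\tilde D}\|\Phi(z)-a\tilde E_t\Phi(z)\|=o_P(\|\Phi(z)\|). \tag{14}$$

*Proof.* For a dyadic arc $I$ of length $2\pi t$, let $z_I$ be the point of modulus $1-t$ in the direction of its midpoint. Given $\theta$ and $v$, consider the maximal dyadic arcs with $\mu(z_I)\ge W^{11}$. By maximality and (7), they satisfy $\mu(z_I)\le CW^{11}$.

On $\mathcal S$ we have $\mu(\hat z)\asymp W^{10}$ and $\mu(z)\asymp W^{30}$. By (7) again, with high probability $\lambda$ lies in one of these arcs, and its parameter satisfies $\eta\le t\le\hat\eta$.

The analytic matrix $\Xi(z')=1-s(z_I)^*s(z')$ has positive real part. Its value at $z_I$ is Hermitian, of norm at most $CtW^{11}$. We use the following form of Kolmogorov's inequality [16]: if an analytic function has positive real part and a real value $x_0$ at the origin, its nontangential maximal function exceeds $x$ on a set of length at most $Cx_0/x$.

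Apply this to the quadratic forms of $\Xi$, after moving $z_I$ to the origin by a disc automorphism. Conditionally on $\theta$, $v$ and its arc, $\lambda$ is uniform in $I$. We obtain

$$\sup_{r\ge1-t}\|\Xi(re^{i\lambda})\|=O_P(tW^{11}).$$

The same bound holds for $\|s(re^{i\lambda})-s(z_I)\|$, because

$$s(z_I)-s(z')=s(z_I)\Xi(z')-(1-s(z_I)s(z_I)^*)s(z').$$

Now put $z'=(1-t)e^{i\lambda}$. The resolvent identity and (8) give

$$\Phi(z)-\Big(1-\frac{z'}z\Big)\tilde G(z')\Phi(z)=\frac{z'}z\Big[\Phi(z')+\tilde G(z')\,\iota\tilde D\,(s(z')-s(z))\Big].$$

Here $0\le1-z'/z\le t$. The right side is $O_P(W^{11})$ uniformly in $\tilde D$, whereas $\|\Phi(z)\|\asymp W^{15}$. ∎

We can now show that all waves emitted from a vertex share one expectation value.

**Lemma 6.** *Let $g_v=\operatorname{tr}Q_f/\operatorname{tr}Q_1$. On $\mathcal S$,*

$$\|Q_f-g_vQ_1\|=o_P(\kappa). \tag{15}$$

*Proof.* The unitary $\Theta=(G^*)^{-1}G$ converts incoming waves into emitted ones. Put

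$$\mathcal F_t(\theta,z)=\frac{1-|z|^2}N\,\big\|E_t^*[f,\Theta]G^*\big\|_2^2 .$$

Its expansion in eigenvectors is

$$\mathcal F_t=\frac1N\sum_{m,n}p_n|f_{mn}|^2\,|\Theta_m-\Theta_n|^2\,|E_{t,m}|^2,$$

where $\Theta_m$ and $E_{t,m}$ are the eigenvalues on $\psi_m$. They satisfy $|\Theta_m-\Theta_n|\le C|\phi_m-\phi_n|/\eta$ and $|E_{t,m}|\le Ct/|\phi_m-\lambda|$.

Take $t=\hat\eta$. The terms covered by neither (6) nor (13) contribute at most $CT/K^2$. Thus $\mathcal F_{\hat\eta}=o_P(1)$ on $\mathcal S$.

Changing $D$ alters each of the bounded matrices $E_t$, $\Theta$ and $\eta G$ by a matrix of bounded rank. It therefore changes $\mathcal F_t^{1/2}$ by at most $C(N\eta)^{-1/2}\le CK^{-1/2}$. So there is a nonrandom sequence $\delta_*\to0$ such that, with high probability on $\mathcal S$, we have $\mathcal F_{\hat\eta}(\tilde\theta,z)\le\delta_*$ for all $\tilde D$.

Define, with the supremum of the empty set equal to zero,

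$$X(\theta,z,v)=\sup\Big\{\frac{1-|z|^2}{|\Lambda|}\big\|E_t^*[f,\Theta]G^*\iota\big\|_2^2:\ \mathcal F_t(\theta,z)\le\delta_*\Big\}.$$

Then $X\le4\rho$. By monotonicity in $t$, its $v$-average is at most $\delta_*$. Equation (10) gives $\mathbb E[\mathbf 1_{\mathcal S}X(\tilde\theta,z,v)]\to0$.

Consider the local matrix $H=(1-|z|^2)\Phi^*[f,\tilde\Theta]\tilde G^*\iota$. Splitting $\Phi$ as in (14) gives

$$\|H\|_2^2/\kappa\le CX(\tilde\theta,z,v)+o_P(1)\,\tilde\rho,$$

where the $o_P(1)$ factor is independent of $\tilde D$. Hence $\mathbb E_{\tilde D}\|H\|_2^2=o_P(\kappa)$ on $\mathcal S$.

We compute $H$ along a circle $\zeta\tilde D$, omitting the tildes. By (8) and (9),

$$\begin{aligned}H_\zeta&=Q_fR_\zeta-(1-\bar\zeta A^*)R_\zeta Q'R_\zeta^*\\&=Q_fR_\zeta-Q_1R_\zeta Q'R_\zeta^*+\bar\zeta A^*Q'R_\zeta^* .\end{aligned}$$

The last term contains only negative powers of $\zeta$. The nonnegative powers in $R_\zeta Q'R_\zeta^*$ sum to $R_\zeta Z$, where $Z=\sum_{j\ge0}A^jQ'A^{*j}$. By orthogonality,

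$$\mathbb E_\zeta\|Q_fR_\zeta-Q_1R_\zeta Z\|_2^2\le\mathbb E_\zeta\|H_\zeta\|_2^2 .$$

Markov's inequality in $\tilde D$, Lemma 1 and Lemma 2(c) now give (15). ∎

To complete the proof of (3), consider first the stopped event. By (8), (12) and (15),

$$(P_f)_{\alpha\alpha}/P_{\alpha\alpha}=g_v+o_P(1)\qquad(\alpha\in\Lambda).$$

The left side does not depend on which end of $\alpha$ is called $v$. Expansion gives $g_v=\bar g+o_P(1)$, where $\bar g\in[-1,1]$ is independent of $v$.

By (15) and Lemma 2(b), the $\zeta$-average of $\iota^*\tilde P_f\iota$ is $g_v+o_P(1)$, and it has norm at most one. Apply (10) to $X=|\Lambda|^{-1}\operatorname{tr}\iota^*fP_f\iota$. Since $f$ is diagonal and traceless,

$$\mathbb E\Big[\mathbf 1_{\mathcal S}\frac1N\operatorname{tr}fP_f\Big]=\mathbb E[\mathbf 1_{\mathcal S}\,\bar g]\,\frac{\operatorname{tr}f}N+o(1)=o(1).$$

On the other hand,

$$\operatorname{tr}fP_f=(1-|z|^2)\sum_{m,n}\operatorname{Re}\frac{|f_{mn}|^2}{(1-\bar ze^{i\phi_m})(1-ze^{-i\phi_n})}.$$

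The terms with $|\phi_m-\phi_n|<\eta/K$ are nonnegative. Every term is bounded in modulus by $|f_{mn}|^2\sqrt{p_mp_n}$, and these bounds sum to at most $NT$. The range in (13) contributes $o_P(N)$, since $2\sqrt{p_mp_n}\le p_m+p_n$. Beyond that range, one of the two eigenphases is at least $K\eta/2$ from $\lambda$, so Cauchy–Schwarz and (6) again give $o_P(N)$.

By (4), the errors divided by $N$ are uniformly integrable. Keeping only the diagonal terms, we conclude that

$$\mathbb E\Big[\mathbf 1_{\mathcal S}\frac1N\sum_np_n(z)f_{nn}^2\Big]\to0. \tag{16}$$

Now consider the unstopped event, on which $N\eta<2K$ and $\mu=O_P(W^{30})$. Each coordinate counted in $\tau_J$ has squared modulus at most $1/J$. Hence

$$\frac1N\sum_np_n\tau_J(\psi_n)\le\mathbb E_v\min\{\rho,\ NT/J\}.$$

By (4), we may replace $T$ by $2$ at a cost of $o(1)$ in expectation. Since $\tilde\rho\le\kappa\|\tilde R\|^2$, the tail bound in Lemma 2(b) gives

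$$\mathbb E_\zeta\min\{\tilde\rho_\zeta,\ 2N/J\}=O_P\big((\kappa N/J)^{1/2}\big)=O_P\big((KW^{30}/J)^{1/2}\big)=o_P(1).$$

The left side is at most one. Applying (10) to $X=\min\{\rho,2N/J\}$ yields

$$\mathbb E\Big[\mathbf 1_{\mathcal S^c}\frac1N\sum_np_n(z)\tau_J(\psi_n)\Big]\to0. \tag{17}$$

Together, (16) and (17) show that $N^{-1}\sum_np_n(z)\beta(\psi_n)$ tends to zero in mean. It remains to remove the Poisson weights, whose width depends on $\lambda$. Fix $\delta>0$. Given $\theta$ and $\xi$, let $\Omega$ be the set of $\lambda$ at which this sum is at most $\delta$. Then $\mathbb P\{\lambda\notin\Omega\}\to0$.

For $\lambda\in\Omega$, the arc $I_\lambda$ with centre $\lambda$ and radius $\eta$ satisfies

$$\sum_{\phi_n\in I_\lambda}\beta(\psi_n)\le C\delta N|I_\lambda|.$$

The eigenphases lying in these arcs can be covered by finitely many of them with overlap at most two. They contribute at most $C\delta N$ to $\sum_n\beta(\psi_n)$.

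Around any other eigenphase, the arc of radius $2^{-k_*}$ avoids $\Omega$. The number of such eigenphases is thus at most $CN\int_{\Omega^c}T(z_{k_*})\,d\lambda$, whose expectation is $o(N)$ by (4). Since $\delta$ was arbitrary, this proves (3) and the Theorem. ∎

The criterion for quantum ergodicity now follows.

**Corollary.** *Every admissible graph satisfies, with $J$ as in the Theorem,*

$$\mathcal I-\frac\ell B\ \le\ \sup_{|V_b|\le1}F_V\ \le\ 5\varepsilon+16J\,\mathcal I. \tag{18}$$

*Consequently, a sequence of admissible graphs with $B\to\infty$ is asymptotically quantum ergodic if and only if $\mathcal I\to0$.*

*Proof.* An eigenfunction satisfying (L) has $\sum_bw_{n,b}^2\ge1/(4J)$. Such eigenfunctions therefore have upper density at most $4J\mathcal I$. Since $|\langle V\rangle_n-A_V|\le2$, the Theorem gives $F_V\le\varepsilon^2+4\varepsilon+16J\mathcal I$.

For the lower bound, take the $V_b$ to be independent random signs. By the local Weyl law, the mean of $F_V$ is

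$$\mathcal I-\sum_b\Big(L_b\Big/\sum_{b'}L_{b'}\Big)^2\ge\mathcal I-\ell/B. \qquad ∎$$

The criterion can also be tested dynamically, through the averaged return probability

$$\mathcal R(t)=\frac1{Nt}\sum_\alpha\sum_{|j|<t}\Big(1-\frac{|j|}t\Big)\,\mathbb E\,|(U^j)_{\alpha\alpha}|^2 .$$

Positivity of the Fejér kernel and simplicity of the spectrum give $\inf_t\mathcal R(t)=\mathbb E\,N^{-1}\sum_{n,\alpha}|\psi_n(\alpha)|^4$. By (2), this is comparable to $\mathcal I$. Thus an admissible sequence is quantum ergodic exactly when $\mathcal R(t)\to0$ along some sequence of times. No rate of decay is required. The times may also grow arbitrarily fast with the graph, so the criterion does not depend on delocalization being visible in a local limit.

Finally, we show that some condition on the amplitudes is necessary. Take a sequence of $4$-regular expanders whose girths $g$ tend to infinity [18]. Make a red and a blue copy of each, and give every vertex the scattering matrix

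$$\frac1{\sqrt3}\begin{pmatrix}0&1&1&1\\1&0&1&-1\\1&-1&0&1\\1&1&-1&0\end{pmatrix}.$$

Subdivide each edge and identify its red and blue midpoints. Attach two triangles at every midpoint, one for each direction of travel along the edge, and make their other vertices perfectly transmitting. At the midpoint, a $2\times2$ Hadamard matrix sends the red and blue waves arriving from one side into the two orientations of their triangle. Its inverse sends the returning waves into the red and blue half-edges on the other side. Choose rationally independent lengths in $[1,1.1]$.

Classically, the colour is randomized at every midpoint. All nonzero transition probabilities are at least $1/3$. Directed bonds over equal or adjacent edges of the original graph are within bounded distance in the undirected transition graph. That graph is therefore an expander, and $\Delta_g$ is bounded below. The estimate of [5] predicts $F_V=O(1/B)$.

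Quantum mechanically, each triangle is a Sagnac interferometer: its two orientations accumulate exactly the same phase. A red wave therefore leaves red and a blue wave leaves blue, so $U(k)$ splits into two blocks. Coincidences between their spectra have density zero, because shifting the red phases moves every red eigenphase and no blue one.

An eigenfunction from either block vanishes on the half-edges of the other colour. At high energy it gives probability at least $1/3$ to those of its own colour. Take $V=1$ on red half-edges, $V=-1$ on blue ones and $V=0$ on the triangles. Then $|A_V|\le0.02$, and so $F_V\ge1/16$.

None of these eigenfunctions is localized. There is no closed classical trajectory shorter than $g$, so the vectors $U(k)^j\delta_\alpha$ with $0\le j<g$ are orthonormal. Bessel's inequality gives $|a_{n,\alpha}|^2\le1/g$ for every $n$ and $\alpha$. Hence $\mathcal I\to0$, although quantum ergodicity fails. Condition (A2) excludes such exact interference through Lemma 1.

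Our argument has limitations. Lemma 2 uses compactness, so we obtain no explicit bound on $J$ and do not establish the rate $1/B$ predicted in [5]. Graphs of growing degree are not covered, and the Theorem does not decide which alternative holds for given vertex conditions. For admissible graphs it reduces that question, and with it quantum ergodicity, to the presence or absence of eigenfunctions localized on boundedly many bonds.
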